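\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{conv}{Convention}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Y}{\mathrm Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Growth of groups with a contracting element]
{A short proof of the growth theorems for groups with a contracting element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the three main theorems of W.~Yang on
proper actions with a contracting element: large free sub-semigroups exist and,
when the action is statistically convex-cocompact, the growth is purely
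exponential and barrier-free sets are growth-tight. The geometry is reduced to a
ping-pong between one sublevel set and its complement. The counting is reduced to
two inequalities for Poincar\'e series, each coming from a product of three
elements.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Throughout, $G$ is a group which is not virtually cyclic, acting properly by
isometries on a proper geodesic space $(\Y,d)$ with basepoint $o$. A subset
$X\subset\Y$ is \emph{$C$-contracting} if every geodesic at distance at least $C$
from $X$ has a nearest point projection to $X$ of diameter at most $C$. An element
$h\in G$ is \emph{contracting} if some orbit of $\langle h\rangle$ is a
contracting, quasi-isometrically embedded copy of $\mathbb Z$. Rank-1 isometries
of CAT(0) spaces are examples, as are pseudo-Anosov classes acting on
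Teichm\"uller space.

Write $|g|=d(o,go)$ and
\[
N(o,n)=\{g\in G:|g|\le n\},\qquad
A(o,n,\Delta)=\{g\in G:\big||g|-n\big|\le\Delta\}.
\]
The \emph{critical exponent} of a subset $\Gamma\subset G$ is
\[
\omega(\Gamma)=\limsup_{n\to\infty}\frac{\log\sharp(\Gamma\cap N(o,n))}{n}.
\]
Yang \cite{Y19} proved three general theorems about these quantities. Our purpose
is to reprove all three, under the same hypotheses, directly from the definitions.
No result from the literature is assumed in the proofs.

\subsection{Large free semigroups}
The first theorem says that free semigroups account for all of the exponential
growth of $G$.

\begin{mainthm}[large free semigroups]\label{A}
Suppose that $G$ has a contracting element. Then there are finitely generated free
semigroups $\Gamma_n\subset G$ such that
\begin{enumerate}
\item $\omega(\Gamma_n)<\omega(G)$ and $\omega(\Gamma_n)\to\omega(G)$;
\item the orbital map embeds the Cayley tree of $\Gamma_n$ quasi-isometrically in
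$\Y$, with the root at $o$, and sends every branch to a contracting
quasi-geodesic.
\end{enumerate}
\end{mainthm}

Trees of this kind originate in the work of Bishop and Jones \cite{BJ} on Kleinian
groups. Large free semigroups in other settings are constructed in
\cite[\S4.4]{PPS} and \cite{Sk}.

\subsection{Statistically convex-cocompact actions}
For $0<M_1\le M_2$, let $\cO_{M_1,M_2}$ consist of those $g\in G$ for which some
geodesic from $B(o,M_2)$ to $B(go,M_2)$ has interior disjoint from the
neighborhood $N_{M_1}(Go)$. The action is \emph{statistically convex-cocompact}
(SCC) if $\omega(\cO_{M_1,M_2})<\omega(G)$ for some $M_1,M_2$. The condition goes
back to Arzhantseva, Cashen and Tao \cite{ACT}. Put $\cO_M=\cO_{M,M}$. As
$\cO_{M_2}\subset\cO_{M_1,M_2}$, an SCC action has $\omega(\cO_M)<\omega(G)$ for
some $M>0$.

\begin{mainthm}[exponential growth]\label{B}
Suppose that $G$ has a contracting element.
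\begin{enumerate}
\item The upper limit defining $\omega(G)$ is a limit.
\item For every $\Delta>0$, we have $\sharp A(o,n,\Delta)\prec e^{\omega(G)n}$ for
$n\ge1$.
\item If the action is SCC, there is $\Delta>0$ such that
$\sharp A(o,n,\Delta)\asymp e^{\omega(G)n}$ for $n\ge1$.
\end{enumerate}
\end{mainthm}

Here $\prec$ and $\asymp$ denote inequality and equality up to multiplicative
constants independent of $n$. Assertions (1) and (2) can of course be applied to
any non-elementary subgroup with a contracting element. For hyperbolic groups, (3)
is due to Coornaert \cite{Coo}.

A geodesic $\gamma$ contains an \emph{$(\epsilon,g)$-barrier} if, for some
$t\in G$, both $to$ and $tgo$ lie within distance $\epsilon$ of $\gamma$. Let
$\cV_{\epsilon,M,g}$ be the set of $a\in G$ for which some geodesic from $B(o,M)$
to $B(ao,M)$ contains no $(\epsilon,g)$-barrier.

\begin{mainthm}[growth-tightness]\label{C}
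Suppose that the action is SCC with a contracting element, and let $M>0$ satisfy
$\omega(\cO_M)<\omega(G)$. Then there is $\epsilon>0$ such that
$\omega(\cV_{\epsilon,M,g})<\omega(G)$ for all $g\in G$.
\end{mainthm}

As explained in \cite{Y19}, this implies the growth-tightness of quotients
established in \cite{ACT,Y14}.

\subsection{Tools: ping-pong and two inequalities}
The proofs in \cite{Y19} rest on an extension lemma. It requires the
local-to-global theorem for admissible paths from \cite{Y14}, the structure of the
elementary closure $E(h)$, and three independent contracting elements whose
translated axes have bounded intersection. The counting then uses an injective map
on words of arbitrary length, the critical gap criterion of Dal'bo, Peign\'e,
Picaud and Sambusetti \cite{DPPS}, and two quoted lemmas on numerical sequences.

Later approaches to parts of these theorems, or to their relatives, also need
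substantial preparation. Coulon \cite{Cou} reproves the divergence of SCC actions
as part of a Patterson--Sullivan theory. Legaspi \cite{Le} treats quasi-convex
subgroups using buffering sequences and the gap criterion. Ding and Yang
\cite{DY24,DY26b} obtain growth gaps in further settings by making linearly many
insertions, controlled by admissible paths.

We replace these tools by three observations.
\begin{enumerate}
\item One axis $X=\langle h\rangle o$ suffices. Let $U$ be a sublevel set of
$\rho(y)=d(y,o)-d(y,X)$. High powers of $h$ send $U$ into its complement, and
every long element of $G$, after a bounded change, sends the complement into $U$.
Theorem~\ref{A} and the first two parts of Theorem~\ref{B} follow from this.
\item For a barrier-free set $\cV$, one insertion gives the inequality
$\cP_\cV(s)\cP_G(s)\prec\cP_G(s)$ between Poincar\'e series. Cancelling $\cP_G(s)$
shows that $\cP_\cV$ converges at $\omega(G)$.
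\item Fix an exponent between $\omega(\cO_M)$ and $\omega(G)$. At this exponent
the \emph{partial sums} of $\cP_G$ and $\cP_\cV$ are sub-multiplicative. This is
the only use of the SCC condition, and it finishes both Theorem~\ref{B} and
Theorem~\ref{C}.
\end{enumerate}

Several ingredients are borrowed. Lemma~\ref{cut} rephrases a standard property of
contracting sets; see \cite[Proposition~2.9]{ACT} and \cite[\S2]{Cou}.
Lemma~\ref{perturb} plays the role of the extension lemma. It is in the spirit of
Abels, Margulis and Soifer \cite{AMS}, and its second case is the usual properness
argument behind $E(h)$. From \cite{Y19} we keep the form of the free generators
and the idea of flanking $g$ by two contracting elements. Observation (2) is
modeled on the decomposition of a word at the first occurrence of a pattern, as in
Guibas and Odlyzko \cite{GO}. The way geodesics are cut in (3) comes from
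\cite{DPPS,ACT,Y19}, where it is applied to annuli. Upper bounds on growth are
also deduced from free semigroups in \cite{DY26a}.

\medskip
\noindent\textbf{The structure of this paper.}
Section~\ref{S2} sets up the ping-pong. Theorems~\ref{A}, \ref{C} and \ref{B} are
proved in Sections~\ref{S3}, \ref{S4} and \ref{S5} respectively.

\section{A ping-pong lemma}\label{S2}

\subsection{Notations and conventions}
Balls and neighborhoods are closed, a geodesic may be a single point, and $[x,y]$
stands for any geodesic from $x$ to $y$. Put $|y|=d(o,y)$ for $y\in\Y$. If a
geodesic starting at $o$ meets both $B(x,D)$ and $B(y,D)$, then
\begin{equation}\label{close}
d(x,y)\le\big||x|-|y|\big|+4D.
\end{equation}

Fix a contracting element $h$, and set
\[
H=\langle h\rangle,\qquad X=Ho,\qquad \rho(y)=|y|-d(y,X).
\]
Thus $0\le\rho(y)\le|y|$. Informally, $\rho(y)$ is the time that $[o,y]$ spends
near $X$. Since $d(\cdot,X)$ is $1$-Lipschitz,
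\begin{equation}\label{lip}
\rho(x)-\rho(y)\;\le\;|x|+d(x,y)-|y|\;\le\;2d(x,y).
\end{equation}

\subsection{Contracting property}
The contracting property of $h$ is used only in the next lemma.

\begin{lem}\label{cut}
There is $C>0$ such that the following hold for $x,y\in\Y$ and $f\in H$.
\begin{enumerate}
\item If $\rho(y)>\rho(x)+C$, then every geodesic $[x,y]$ meets $B(o,\rho(x)+C)$.
\item $\rho(fx)\ge|f|-\rho(x)-C$. Equivalently, $|fx|\ge|f|+|x|-2\rho(x)-C$.
\end{enumerate}
\end{lem}

\begin{proof}
The two forms of (2) agree because $d(fx,X)=d(x,X)$. Moving the basepoint changes
$|\cdot|$ and $\rho$ by bounded amounts, which only affects $C$. So we may assume
that $X$ itself is $C_0$-contracting. Let $p,q$ be projections of $x,y$ to $X$.

If $d(p,q)>C_0$, then $[x,y]$ meets $B(p,2C_0)$. Indeed, by contraction $[x,y]$
has a first point $x'$ in $N_{C_0}(X)$. Either $x'=x$, or the subsegment $[x,x']$
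is at distance $C_0$ from $X$ and so projects into $B(p,C_0)$. In both cases
$d(x',p)\le2C_0$.

Applying this to a geodesic ending at a point $z\in X$ gives
\begin{equation}\label{proj}
d(p,z)-4C_0\le d(x,z)-d(x,X)\le d(p,z),
\end{equation}
the case $d(p,z)\le C_0$ being trivial. In particular $|p|\le\rho(x)+4C_0$, and
likewise $\rho(y)\le|q|$. So $\rho(y)>\rho(x)+5C_0$ forces $d(p,q)>C_0$, and then
$[x,y]$ meets $B(o,\rho(x)+6C_0)$. Finally, adding \eqref{proj} for $z=o$ and
$z=f^{-1}o$ gives $\rho(x)+\rho(fx)\ge|f|-8C_0$. Take $C=8C_0$.
\end{proof}

\subsection{Transverse elements}
Call $a\in G$ \emph{$r$-transverse} if $\rho(ao)\le r$ and $\rho(a^{-1}o)\le r$.
The inverse of such an element is again $r$-transverse.

\begin{lem}[Ping-pong]\label{pp}
Let $r\ge0$, $D=r+C$ and $U=\{y\in\Y:\rho(y)\le D\}$. Let $a$ be $r$-transverse
and let $y\notin U$.
\begin{enumerate}
\item Every geodesic $[o,ay]$ meets $B(ao,D)$. Hence $|ay|\ge|a|+|y|-2D$.
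\item If $|a|>2D$, then $ay\in U$.
\item If $|a|>2D$ and $\rho(z)>D+C$, then every geodesic $[y,az]$ meets
$B(ao,D+C)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply Lemma~\ref{cut}(1) to the points $a^{-1}o$ and $y$. If $|a|>2D$,
then (1) gives $|ay|>|y|$. Were $ay$ outside $U$, the same inequality for $a^{-1}$
would give $|y|>|ay|$. This proves (2). For (3), we have $a^{-1}y\in U$ by (2), so
Lemma~\ref{cut}(1) applies to $a^{-1}y$ and $z$.
\end{proof}

Every element becomes transverse after a bounded change.

\begin{lem}\label{perturb}
There are $k\in G$ and $r\ge0$ with the following property. For every $g\in G$
there are $u,v\in\{1,k\}$ such that $ugv^{-1}$ is $r$-transverse.
\end{lem}

\begin{proof}
It suffices to find $k$ such that
\begin{equation}\label{two}
r_0:=\sup_{y\in\Y}\min\{\rho(y),\rho(ky)\}<\infty.
\end{equation}
For then we can choose $u,v$ with $\rho(ugo)\le r_0$ and $\rho(vg^{-1}o)\le r_0$,
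and $ugv^{-1}$ is $(r_0+2|k|)$-transverse by \eqref{lip}.

\textbf{Case 1.} Some double coset $HkH$ misses $N(o,2C)$. Choose $k$ shortest in
this double coset. Then $k$ is $0$-transverse and $|k|>2C$, so Lemma~\ref{pp}(2)
gives $r_0\le C$.

\textbf{Case 2.} Every double coset meets the finite set $N(o,2C)$. As $H$ has
infinite index, some $HkH$ contains infinitely many left cosets of $H$. Then
$H\cap kHk^{-1}$ has infinite index in $H\cong\mathbb Z$, so it is trivial. Thus
$(f,f')\mapsto f'^{-1}kf$ is injective on $H\times H$.

Suppose that \eqref{two} fails for this $k$. Given $t>0$, choose $y$ with
$\rho(y),\rho(ky)>t+|k|+C$, and let $z\in[o,y]$ have $|z|=t$. Let $u\in\{1,k\}$.
Since $\rho(uz)\le|uz|\le t+|k|$, Lemma~\ref{cut}(1) applies to the
$u$-translate of the subsegment $[z,y]$. This translate is at distance at least
$t-|k|$ from $o$. Hence $\rho(uz)\ge t-|k|-C$, and
\[
d(uz,X)=|uz|-\rho(uz)\le E:=2|k|+C .
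\]
So there are $f,f'\in H$ with $d(z,fo)\le E$ and $d(kz,f'o)\le E$. They satisfy
$|f'^{-1}kf|\le2E$ and $|f|\ge t-E$. As $t$ is arbitrary, $N(o,2E)$ is infinite,
contrary to properness.
\end{proof}

\begin{conv}
From now on $k$ and $r$ are given by Lemma~\ref{perturb}, and $D\ge C$ and $U$ are
as in Lemma~\ref{pp}. For each $g\in G$ we fix an $r$-transverse element
$\hat g=ugv^{-1}$. The map $g\mapsto\hat g$ is at most $4$-to-$1$ and changes
$|g|$ by at most $2|k|$.
\end{conv}

\section{Large free sub-semigroups}\label{S3}

Fix $f\in H$ with $|f|>4D+C$. By Lemma~\ref{cut}(2),
\begin{equation}\label{fU}
\rho(fy)>D+C\quad\text{and}\quad|fy|\ge|y|+2D\qquad(y\in U).
\end{equation}
Put $\Delta_0=1+2|k|$ and $c=\Delta_0+|f|$. For $n>c$, let $S_n$ be a maximal
subset of $\{\hat g:g\in A(o,n,1)\}$ such that $d(ao,bo)>4D+2\Delta_0$ for
distinct $a,b\in S_n$. The elements of $S_n$ lie in $A(o,n,\Delta_0)$, so they
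satisfy $|a|>2D$. By maximality,
\begin{equation}\label{net}
\sharp S_n\ge\theta\cdot\sharp A(o,n,1),\qquad
\text{where }\ \theta^{-1}=4\,\sharp N(o,4D+2\Delta_0).
\end{equation}
In the next two lemmas, $S$ is a non-empty subset of $S_n$ and $\Gamma$ is the
semigroup generated by $Sf$, with the identity adjoined as a root.

\begin{lem}\label{free}
The semigroup $\Gamma$ is free on $Sf$, and
\[
\frac{\log\sharp S}{n+c}\le
\liminf_{t\to\infty}\frac{\log\sharp(\Gamma\cap N(o,t))}{t}
\le\omega(\Gamma)\le\frac{\log\sharp S}{n-c}.
\]
\end{lem}

\begin{proof}
By \eqref{fU} and Lemma~\ref{pp},
\begin{equation}\label{step}
sy\in U\quad\text{and}\quad|sy|\ge|y|+n-c\qquad(s\in Sf,\ y\in U).
\end{equation}
Since $o\in U$, a product $g$ of $m$ generators therefore satisfies
\begin{equation}\label{length}
m(n-c)\le|g|\le m(n+c).
\end{equation}
If its first letter is $af$, then $go\in afU\subset a(\Y\setminus U)$.

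The sets $a(\Y\setminus U)$, $a\in S$, are pairwise disjoint. Indeed, if $z$ lies
in the sets of $a$ and $b$, then $[o,z]$ meets $B(ao,D)$ and $B(bo,D)$ by
Lemma~\ref{pp}(1). So $d(ao,bo)\le4D+2\Delta_0$ by \eqref{close}, and $a=b$.

Thus non-empty words are non-trivial in $G$, and words with different first
letters are different in $G$. Cancelling common prefixes shows that $\Gamma$ is
free. It has $(\sharp S)^m$ elements of word length $m$, so the estimates follow
from \eqref{length}.
\end{proof}

The orbital map sends the edge from $g$ to $gs$ in the Cayley tree of $\Gamma$ to
the geodesic $g[o,so]$.

\begin{lem}\label{tree}
The orbital map is a quasi-isometric embedding, and the branches are sent to
uniformly contracting quasi-geodesics.
\end{lem}

\begin{proof}
Put $L=n+c$ and $R=L+D+C$. Edges are sent to geodesics of length at most $L$.
Let $g,g'$ be words of lengths $m,m'$ with different first letters, that of $g$
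being $af$. Then $\rho(a^{-1}go)>D+C$ by \eqref{fU}, while $a^{-1}g'o\in U$ by the
disjointness just proved. By Lemma~\ref{cut}(1), $[go,g'o]$ meets
$B(ao,D+C)\subset B(o,R)$, so
\[
d(go,g'o)\ge(m+m')(n-c)-2R.
\]
By \eqref{length} this also holds when one of the words is empty. Cancelling
common prefixes gives the quasi-isometric embedding.

Let $\gamma$ be the image of a finite or infinite branch $s_1,s_2,\dots$. Put
$g_j=s_1\cdots s_j$ and $x_j=g_jo$, with $g_0=1$. By \eqref{step}, the sets $g_jU$
decrease, the \emph{level}
\[
\ell(y)=\sharp\{j\ge1:y\in g_jU\}
\]
of every point $y$ is finite, and $\ell(x_j)=j$. Moreover,
\begin{equation}\label{level}
\ell(y)<j<\ell(z)\quad\Longrightarrow\quad
\text{every geodesic }[y,z]\text{ meets }B(x_j,R).
\end{equation}
To see this, write $s_{j+1}=af$. Then $g_j^{-1}y\notin U$ and $g_j^{-1}z\in afU$,
so Lemma~\ref{pp}(3) applies by \eqref{fU}.

We claim that any projection $p$ of a point $y$ to $\gamma$ lies within $3L+2R$ of
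$x_{\ell(y)}$. Choose $i$ with $d(p,x_i)\le L$. The claim is clear if
$|i-\ell(y)|\le1$. Otherwise take $j=\ell(y)\pm1$ strictly between $\ell(y)$ and
$i$. By \eqref{level} and the choice of $p$,
\[
d(y,x_j)+d(x_j,x_i)-2R\le d(y,x_i)\le d(y,p)+L\le d(y,x_j)+L.
\]
Hence $d(x_i,x_j)\le L+2R$, and the claim follows.

On a geodesic at distance more than $R$ from $\gamma$, any two levels differ by at
most $1$, by \eqref{level}. Its projection to $\gamma$ thus has diameter at most
$7L+4R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Each of the infinitely many cosets $gH$ has at least $(n-|g|)/|h|$ elements in
$N(o,n)$. So $\sharp N(o,n)/n\to\infty$, and $\sharp A(o,n,1)$ is unbounded. By
\eqref{net}, some $S_n$ has at least two elements, and Lemma~\ref{free} gives
\begin{equation}\label{pos}
\omega(G)\ge\underline\omega:=\liminf_{t\to\infty}\frac{\log\sharp N(o,t)}{t}>0.
\end{equation}

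Let $0<\alpha<\omega(G)$. By \eqref{net}, there are arbitrarily large $n$ with
$\sharp S_n\ge e^{\alpha n}$. For these $n$, choose $S\subset S_n$ with exactly
$\lceil e^{\alpha n}\rceil$ elements. By Lemma~\ref{free}, the critical exponents
of the resulting semigroups tend to $\alpha$. The exponents of our semigroups are
therefore dense in $(0,\omega(G))$, which gives (1). Lemma~\ref{tree} gives (2).
\end{proof}

\section{Growth-tightness theorem}\label{S4}

For $\cA\subset G$, denote the Poincar\'e series and its partial sums by
\[
\cP_\cA(s)=\sum_{a\in\cA}e^{-s|a|},\qquad
\cP_\cA(s,n)=\sum_{a\in\cA\cap N(o,n)}e^{-s|a|}.
\]
The series converges for $s>\omega(\cA)$. Note that translates and subsegments of
a barrier-free geodesic are barrier-free.

\subsection{Sub-multiplicative inequality}
This subsection does not use the contracting element.

\begin{lem}\label{sub}
Let $\cA$ be $G$ or a set $\cV_{\epsilon,M,g}$, and let
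$\beta>\max\{0,\omega(\cO_M)\}$ be a real number. There is $K\ge1$ such that
$Z(n)=K\,\cP_\cA(\beta,n+6M)$ satisfies $Z(n+m)\le Z(n)Z(m)$ for all $n,m>0$.
Consequently,
\begin{equation}\label{lower}
e^{(\omega(\cA)-\beta)n}\le K\,\cP_\cA(\beta,n+6M)\qquad(n>0).
\end{equation}
\end{lem}

\begin{proof}
Let $a\in\cA$ with $|a|\le n+m+6M$. Take a geodesic $\gamma:[0,l]\to\Y$ from
$B(o,M)$ to $B(ao,M)$, barrier-free if $\cA=\cV_{\epsilon,M,g}$. Then
$l\le|a|+2M$. The set of times at which $\gamma$ lies in $N_M(Go)$ is closed and
contains $0$ and $l$. Put $\tau=\min\{n+4M,l\}$. Let $t_1$ be the last such time
in $[0,\tau]$, and $t_2$ the first in $[\tau,l]$. Choose $g_i\in G$ with
$d(g_io,\gamma(t_i))\le M$, taking $g_1=g_2$ if $t_1=t_2$. The three pieces of
$\gamma$ show that
\[
a=a_1ba_2,\qquad a_1=g_1\in\cA,\quad b=g_1^{-1}g_2\in\cO_M\cup\{1\},\quad
a_2=g_2^{-1}a\in\cA.
\]
Each factor is at most $2M$ longer than the corresponding piece. Hence
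\[
|a_1|\le n+6M,\qquad|a_2|\le m+6M,\qquad|a_1|+|b|+|a_2|\le|a|+8M.
\]
Summing over $a$ gives the first assertion, with
$K=e^{8\beta M}(1+\cP_{\cO_M}(\beta))$.

It follows that $\sharp(\cA\cap N(o,jn))\le e^{\beta jn}Z(jn)\le
(e^{\beta n}Z(n))^j$ for all integers $j\ge1$. Taking $j$-th roots and letting
$j\to\infty$ gives \eqref{lower}.
\end{proof}

\subsection{The main construction}
Here the action need not be SCC. Let $M>0$ be arbitrary, and set
\begin{equation}\label{eps}
\epsilon=M+2D+2|k|.
\end{equation}
We first construct an element whose insertion forces a barrier.

\begin{lem}\label{marker}
Let $g\in G$ with $|\hat g|>2D$, and let $R\ge D$. There is $w\in G$ such that
\begin{enumerate}
\item $wU$ and $w^{-1}U$ are disjoint from $U$;
\item if $\rho(x),\rho(y)\le R$, then every geodesic $[x,wy]$ contains an
$(\epsilon,g)$-barrier.
\end{enumerate}
\end{lem}

\begin{proof}
Take $f\in H$ with $|f|>R+D+2C$, and put $w=f\hat gf$. By Lemma~\ref{cut}(2),
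$f^{\pm1}$ sends $\{\rho\le R\}\supset U$ into $\{\rho>D+C\}$. By
Lemma~\ref{pp}(2), $\hat g^{\pm1}$ sends the latter set into $U$. This proves (1).

For (2), the geodesic $f^{-1}[x,wy]$ joins $x'=f^{-1}x$ to $\hat gy'$, where
$y'=fy$. Both $\rho(x')$ and $\rho(y')$ exceed $D+C$. By Lemma~\ref{pp}(3),
applied to $\hat g$ and to $\hat g^{-1}$, this geodesic passes within $D+C$ of
$\hat go$ and of $o$. Writing $\hat g=ugv^{-1}$, we see that it passes within
$D+C+|k|\le\epsilon$ of $ugo$ and of $uo$.
\end{proof}

In \cite{Y19,Y20} the following fact is derived from the critical gap criterion.
We use instead that, in a product $awb$ with $a$ barrier-free, the factor $w$
marks the first barrier, so the product nearly determines $a$.

\begin{prop}\label{conv}
If $\omega(G)<\infty$, then for every $g\in G$ the Poincar\'e series of
$\cV=\cV_{\epsilon,M,g}$ converges at $\omega(G)$.
\end{prop}

\begin{proof}
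If $|\hat g|\le2D$, then every point of $B(o,M)$ is within $\epsilon$ of both $o$
and $go$, so $\cV$ is empty. Assume that $|\hat g|>2D$. Put $M'=M+|k|$, and let
$w$ be given by Lemma~\ref{marker} for $R=5D+2M'$.

Let $\hat\cV$ and $\hat G$ be the images of $\cV$ and $G$ under $a\mapsto\hat a$.
Translating barrier-free geodesics by $1$ or $k$ shows that
$\hat\cV\subset\cV_{\epsilon,M',g}$. We claim that the fibers of
\[
\Phi:\hat\cV\times\hat G\to G,\qquad(a,b)\mapsto awb
\]
have at most $K_1=\sharp N(o,|w|+6D)$ elements.

Let $z=\Phi(a,b)=\Phi(a',b')$, and fix a geodesic $\gamma=[o,zo]$. Since $wbo$ and
$wb'o$ lie outside $U$, Lemma~\ref{pp}(1) shows that $\gamma$ meets $B(ao,D)$ and
contains a point $q\in B(a'o,D)$. The same argument for
$z^{-1}=b^{-1}w^{-1}a^{-1}$ and the geodesic $z^{-1}\gamma$ shows that $\gamma$
contains a point $p\in B(awo,D)$.

Suppose that $|a'|>|aw|+2D$. Then $q$ comes after $p$ on $\gamma$, so
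\[
d(awo,q)+d(q,zo)-d(awo,zo)\le2D.
\]
After translation by $(aw)^{-1}$, the first inequality of \eqref{lip} yields
\[
\rho((aw)^{-1}q)\le\rho(bo)+2D\le3D.
\]
Let $[x,y]$ be a barrier-free geodesic from $B(o,M')$ to $B(a'o,M')$. Then
$d(y,q)\le M'+D$, so \eqref{lip} gives
\[
\rho(a^{-1}x)\le r+2M'\le R,\qquad\rho(w^{-1}a^{-1}y)\le3D+2(M'+D)=R.
\]
By Lemma~\ref{marker}(2), $a^{-1}[x,y]$ contains a barrier, which is a
contradiction.

Hence $|a'|\le|a|+|w|+2D$, and the same holds with $a$ and $a'$ exchanged. By
\eqref{close}, $d(ao,a'o)\le|w|+6D$. Since $z$ and $a'$ determine $b'$, the claim
is proved.

Let $s>\omega(G)$. As $|awb|\le|a|+|w|+|b|$, the claim gives
\[
e^{-s|w|}\,\cP_{\hat\cV}(s)\,\cP_{\hat G}(s)\le K_1\,\cP_G(s).
\]
We also have $\cP_\cV(s)\le4e^{2s|k|}\cP_{\hat\cV}(s)$, and likewise for $G$.
Therefore
\[
\cP_\cV(s)\,\cP_G(s)\le16K_1e^{s(|w|+4|k|)}\,\cP_G(s).
\]
Divide by the finite positive number $\cP_G(s)$, and let $s$ decrease to
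$\omega(G)$.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
Write $\omega=\omega(G)$. By \eqref{pos} and the hypothesis, we can choose $\beta$
with $\max\{0,\omega(\cO_M)\}<\beta<\omega$. Then \eqref{lower} for $\cA=G$ shows
that $\omega<\infty$. Take $\epsilon$ as in \eqref{eps}, and let
$\cV=\cV_{\epsilon,M,g}$ for any $g\in G$. By Proposition~\ref{conv} and dominated
convergence,
\[
e^{-(\omega-\beta)n}\,\cP_\cV(\beta,n)
=\sum_{a\in\cV\cap N(o,n)}e^{-\omega|a|}\,e^{-(\omega-\beta)(n-|a|)}
\longrightarrow0\qquad(n\to\infty).
\]
With \eqref{lower} for $\cA=\cV$, this gives $e^{(\omega(\cV)-\omega)n}\to0$.
Hence $\omega(\cV)<\omega$. \qed

\section{Purely exponential growth}\label{S5}

It remains to prove Theorem~\ref{B}. The upper bound comes from the free
semigroups of Section~\ref{S3}, and the lower bound from Lemma~\ref{sub}.

\begin{proof}[Proof of (1) and (2)]
Recall the lower limit $\underline\omega>0$ from \eqref{pos}. If it is infinite,
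there is nothing to prove. Otherwise, \eqref{net} and Lemma~\ref{free} with
$S=S_n$ give
\[
\theta\cdot\sharp A(o,n,1)\le\sharp S_n\le e^{\underline\omega(n+c)}\qquad(n>c).
\]
Summing a geometric series, we obtain
\begin{equation}\label{upper}
\sharp N(o,n)\prec e^{\underline\omega n}.
\end{equation}
Thus $\omega(G)=\underline\omega$, which is (1). Assertion (2) follows because
$A(o,n,\Delta)\subset N(o,n+\Delta)$.
\end{proof}

\begin{proof}[Proof of (3)]
Choose $M$ and $\beta$ with $\max\{0,\omega(\cO_M)\}<\beta<\omega(G)$, and put
$\eta=\omega(G)-\beta$, which is finite by \eqref{lower}. There are $c_1,c_2>0$
such that
\[
c_1e^{\eta n}\le\cP_G(\beta,n)\le c_2e^{\eta n}\qquad(n\ge0).
\]
The left inequality follows from \eqref{lower} when $n>6M$, and from
$\cP_G(\beta,n)\ge1$ otherwise. The right one follows from \eqref{upper}, since
$\cP_G(\beta,n)\le\sum_{0\le j\le n}e^{-\beta j}\,\sharp N(o,j+1)$.

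Choose $\Delta>0$ with $c_1e^{\eta\Delta}\ge c_2+1$. Then
\[
e^{\eta n}\le\cP_G(\beta,n+\Delta)-\cP_G(\beta,n)
\le e^{-\beta n}\,\sharp A(o,n,\Delta).
\]
So $\sharp A(o,n,\Delta)\ge e^{\omega(G)n}$, and (2) supplies the matching upper
bound.
\end{proof}

\end{document}
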